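\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newcommand{\sd}{\bigtriangleup}
\title{Exact matching between three adjacent matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact matching problem asks for a perfect matching with a prescribed number of red edges. It has a randomized polynomial-time algorithm, but no deterministic one is known. Aprile and Di Summa recently proposed 3-regular graphs as the simplest case to attack, since they arise as unions of three pairwise adjacent vertices of the matching polytope. We show that this case is as hard as the general one, even when three such matchings are given and the target lies between their red counts. In contrast, the matchings of a face of bounded dimension always have a union of bounded treewidth. We also prove a dichotomy for additive approximation on $H$-free graphs. If $H$ is an induced subgraph of a four-vertex path plus isolated vertices, the target can be met by a perfect matching up to a constant error. For every other $H$, even an error of $n^{1-\varepsilon}$ is as hard to achieve as solving the bipartite problem exactly. We do not derandomize the general problem.
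\end{abstract}

\section{Introduction}

An instance of the \emph{exact matching problem} consists of a graph $G$ with red and blue edges and an integer $k$. We write $r(M)$ for the number of red edges of a matching $M$, and ask whether $r(M)=k$ for some perfect matching $M$. The problem was posed by Papadimitriou and Yannakakis \cite{PY}, and Mulmuley, Vazirani, and Vazirani \cite{MVV} solved it in randomized polynomial time. For general graphs, Goel \cite{Goel} has derived a deterministic running time of $2^{n^{o(1)}}$ from recently announced lower bounds for the permanent. A polynomial-time algorithm for bipartite graphs is claimed in a preprint of Du \cite{Du}. We use neither result. (From now on, algorithms and reductions are deterministic and run in polynomial time.)

Much of the work on the problem either restricts the input or relaxes the output. Exact algorithms are known for planar graphs, for bounded treewidth \cite{EM}, for bounded independence number \cite{ES}, and for several other dense classes \cite{EHW}. Yuster \cite{Yuster} showed that the red requirement can always be met by giving up one edge of the matching.

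Aprile and Di Summa \cite{AD} extended Yuster's result to three colors, giving up three edges and one unit of the blue requirement. Their algorithm rounds a point of a two-dimensional face of the matching polytope, treating the vertices of the face in pairs. They suggest working instead with the union of all these matchings, which can be a 3-regular graph. This leads them to ask whether exact matching has an algorithm on 3-regular graphs, or at least on uniquely 3-edge-colorable ones.

We show that the first of these questions is equivalent to the general problem. A \emph{Kotzig graph} is a simple 3-regular graph together with a partition of its edges into three perfect matchings $M_1,M_2,M_3$, any two of which form a Hamiltonian cycle \cite{Kotzig}. We call these matchings the \emph{classes}. They are pairwise adjacent vertices of the matching polytope. Every uniquely 3-edge-colorable 3-regular simple graph is a Kotzig graph. Our main result is the following.

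\begin{thm}\label{thm:main}
The exact matching problem reduces to its restriction to Kotzig graphs, given with their classes, and to targets $k$ with $r(M_1)<k<r(M_2)$.
\end{thm}

The closest earlier result that we know of is the parallel reduction of ordinary perfect matching to regular graphs by Dahlhaus and Karpinski \cite{DK}. The additional work here lies in preserving three Hamiltonian cycles at once. In particular, we cannot simulate weights by subdividing edges, as is done in \cite{PY}.

Three pairwise adjacent vertices of a polytope need not span a face, and this distinction decides the complexity.

\begin{thm}\label{thm:face}
The union of the matchings in a $d$-dimensional face of the matching polytope has treewidth at most $24d+5$.
\end{thm}

Hence, on the graphs that actually arise from the linear program of \cite{AD}, any fixed number of color requirements can be handled exactly by dynamic programming.

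We then turn to approximations that keep the matching perfect. El Maalouly, Haslebacher, and Wulf \cite{EHW} obtained an error of one on strongly chordal graphs and on chordal bipartite graphs. We treat all classes defined by one forbidden induced subgraph $H$. Let $P_4+sK_1$ be the four-vertex path together with $s$ isolated vertices, and call an instance \emph{feasible} if it has a perfect matching with $k$ red edges.

\begin{thm}\label{thm:dich}
Let $H$ be a fixed graph.
\begin{enumerate}
\item If $H$ is an induced subgraph of $P_4+sK_1$ for some $s$, there are a constant $L$ and an algorithm that, on every feasible $H$-free instance, finds a perfect matching $M$ with $k-L\le r(M)\le k$.
\item Otherwise, fix $\varepsilon>0$. An algorithm that, on every feasible $H$-free instance with $n$ vertices, finds a perfect matching $M$ with $|r(M)-k|\le n^{1-\varepsilon}$ yields an algorithm for exact matching on bipartite graphs. If $H$ is not a disjoint union of paths, it yields one on all graphs.
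\end{enumerate}
\end{thm}

These results fall short of the central goal in the area. They give no algorithm for the general problem and do not improve its known running time. The uniquely 3-edge-colorable case also remains open.

\paragraph{Outline}
Section \ref{sec:kotzig} describes two operations on Kotzig graphs, which Section \ref{sec:main} uses to prove Theorem \ref{thm:main}. Theorems \ref{thm:face} and \ref{thm:dich} are proved in Sections \ref{sec:face} and \ref{sec:dich}. Section \ref{sec:final} discusses how far the guarantee of \cite{AD} could be improved, along with other open questions.

\section{Kotzig graphs}\label{sec:kotzig}

The graph $K_4$ is a Kotzig graph. Replacing a vertex with a triangle preserves this property, if each side of the triangle receives the class of the edge at the opposite corner. We can therefore construct a Kotzig graph of any even order $n\ge4$.

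We need two further operations, both instances of the standard ways of joining 3-regular graphs along small edge cuts. Indices of classes are taken modulo 3.

To \emph{expand} a vertex $v$, we replace it with five vertices $a_1,a_2,a_3,b,b'$. The edge of class $i$ that ended at $v$ now ends at $a_i$, and we regard it as the same edge. For each $i$, we add $a_ib$ to class $i+1$ and $a_ib'$ to class $i+2$.

\begin{lemma}\label{lem:expand}
Expanding a vertex of a Kotzig graph $K$ gives a Kotzig graph $K'$. Discarding the six new edges maps the perfect matchings of $K'$ onto those of $K$, and maps classes to classes.
\end{lemma}

\begin{proof}
The new edges of classes 1 and 2 form the path $a_1,b,a_3,b',a_2$, which takes the place of $v$ in the corresponding Hamiltonian cycle. The other two pairs of classes are symmetric.

In a perfect matching of $K'$, the vertices $b,b'$ are matched with two of $a_1,a_2,a_3$. Thus exactly one of the three old edges at $v$ is used. Conversely, any one of these three edges can be completed in this way.
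\end{proof}

The second operation creates a connection between two distant parts of the graph. A path is \emph{odd} if it has an odd number of edges.

\begin{lemma}\label{lem:link}
Let $uu'$ and $vv'$ be disjoint edges of different classes in a Kotzig graph. We can obtain a Kotzig graph by deleting these edges and adding four vertices and eight edges, in such a way that one of the following holds:
\begin{enumerate}
\item the four new vertices form the interior of a $u$--$v$ path;
\item two of them form the interior of a $u$--$v$ path, and the other two are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $uu'$ has class 1 and $vv'$ has class 2. Deleting both edges splits the cycle $M_1\cup M_2$ into two paths. One joins $u$ to a vertex $y$ and the other joins $u'$ to a vertex $z$, where $\{y,z\}=\{v,v'\}$. We add vertices $p,q,s,t$ and the following edges:
\[
\text{class 1: } uq,\ u'p,\ st;\qquad
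\text{class 2: } yp,\ zt,\ qs;\qquad
\text{class 3: } ps,\ qt.
\]
The graph is simple and each class is a perfect matching. In $M_1\cup M_3$, the edge $uu'$ is replaced by the path $u,q,t,s,p,u'$. In $M_2\cup M_3$, the edge $vv'$ is replaced by $y,p,s,q,t,z$. Finally, $M_1\cup M_2$ is the single cycle
\[
u,\dots,y,p,u',\dots,z,t,s,q,u.
\]
Hence we have a Kotzig graph. If $v=y$, we take the path $u,q,t,s,p,v$. If $v=z$, we take the path $u,q,t,v$ and the edge $ps$.
\end{proof}

Expansions also allow us to turn weights into colors.

\begin{lemma}\label{lem:weights}
Let $K$ be a Kotzig graph with integer edge weights $w$, given in unary. We can construct a red-blue colored Kotzig graph $K'$ and an integer $D$ with the following property. There is a map $\pi$ from the perfect matchings of $K'$ onto those of $K$, sending classes to classes, such that $r(M)=w(\pi(M))+D$ for every perfect matching $M$ of $K'$.
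\end{lemma}

\begin{proof}
Color all edges blue and let $W=\max_e w(e)$. For every edge $e$ of $K$, we repeat the following step $W-w(e)$ times. If $e$ has class $i$, expand one of its current endpoints, color $a_ib$ and $a_ib'$ red, and color the other four new edges blue.

By Lemma \ref{lem:expand}, the result is a Kotzig graph, and discarding all new edges gives a surjective map $\pi$ that preserves classes. A perfect matching contains one of the two red edges of a step if it avoids $e$, and neither of them otherwise. Therefore
\[
r(M)=\sum_{e\in E(K)\setminus\pi(M)}(W-w(e))
=w(\pi(M))+\sum_{e\in E(K)}(W-w(e))-W\,\frac{|V(K)|}{2}.\qedhere
\]
\end{proof}

\section{Main result and proof}\label{sec:main}

We first embed the given graph in a Kotzig graph, and then use weights to exclude all edges outside the embedding. A graph $F$ is a \emph{model} of $G$ if it is the edge-disjoint union of the following pieces.
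\begin{itemize}
\item For each vertex $v$ of $G$, a tree $T_v$. These trees are vertex-disjoint. The two sides of the bipartition of $T_v$ are called \emph{inner} and \emph{outer}, and every inner vertex has degree two in $T_v$. A single outer vertex is allowed as a tree.
\item For each edge $uv$ of $G$, an odd path $P_{uv}$ from an outer vertex of $T_u$ to an outer vertex of $T_v$, whose interior vertices belong to no other piece.
\item Some edges that are connected components of $F$.
\end{itemize}
A perfect matching of $F$ contains either both end edges of $P_{uv}$ or neither. In the first case, we say that it \emph{selects} $uv$.

\begin{obs}\label{obs:model}
A set of edges of $G$ is selected by some perfect matching of $F$ if and only if it is a perfect matching of $G$.
\end{obs}

\begin{proof}
If $T_v$ has $j$ inner vertices, then it has $2j$ edges, and thus $j+1$ outer vertices. Inner vertices must be matched within the tree. Hence exactly one outer vertex is matched along a path, and exactly one edge at $v$ is selected.

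Conversely, take a perfect matching of $G$, and match each path accordingly. Root $T_v$ at the outer vertex covered in this way, and match each inner vertex with its only child. Adding the isolated edges gives a perfect matching of $F$.
\end{proof}

When $F$ is a subgraph of a Kotzig graph, we call the edges outside $F$ \emph{spare}.

\begin{lemma}\label{lem:embed}
Given a graph $G$ of even order $n\ge4$, we can construct a Kotzig graph $K$ and a spanning subgraph $F$ that is a model of $G$, such that at least two classes contain a spare edge.
\end{lemma}

\begin{proof}
Start from any Kotzig graph on the vertex set of $G$, with all edges spare. This gives a model of the edgeless graph. We add the edges of $G$ one at a time, maintaining that every tree has an outer vertex incident with a spare edge.

We first describe how to \emph{prepare} a tree. Take such an outer vertex, say with a spare edge of class $i$, and expand it. Declare $a_1,a_2,a_3$ outer and $b,b'$ inner, and add to the tree one of the two paths
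\[
a_{i+1},b,a_{i+2},b',a_i\qquad\text{or}\qquad a_{i+1},b',a_{i+2},b,a_i.
\]
We still have a spanning model of the same graph. The vertex $a_i$ is now incident with two spare edges: the old one of class $i$, and a new one. The new one is $a_ib$ or $a_ib'$, so there are two choices for its class.

To add an edge $uv$, prepare $T_u$ and $T_v$ so that the two new spare edges just described have different classes. These edges are disjoint. Apply Lemma \ref{lem:link} to them, with their outer endpoints in the roles of $u$ and $v$. Let $P_{uv}$ be the resulting odd path. In the second case of that lemma, also add to $F$ the edge between the two remaining new vertices.

Only spare edges have been deleted, and $F$ still spans the graph. Both ends of $P_{uv}$ keep their old spare edges, and so do the other trees. Thus the invariant holds.

After adding all edges, prepare one more tree. This creates a vertex with two spare edges, which have different classes. The final graph has $n+12|E(G)|+4$ vertices.
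\end{proof}

We are now ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(G,k)$ be an instance with $n$ vertices. We may assume that $n\ge4$ is even and $0\le k\le n/2$. Take $K$ and $F$ from Lemma \ref{lem:embed}, name the classes so that $M_1$ and $M_2$ contain spare edges, and let $N=|V(K)|$.

For every red edge $uv$ of $G$, give weight 1 to one end edge of $P_{uv}$. All other edges of $F$ get weight 0. Spare edges of class 2 get weight $N^2$, and the remaining spare edges get weight $-N$. A perfect matching of $K$ then has weight
\[
\alpha N^2-\beta N+\rho,\qquad 0\le\alpha,\beta,\rho\le N/2,
\]
where $\alpha,\beta,\rho$ count its edges of weights $N^2$, $-N$, and $1$.

Suppose that this weight equals $k$. Reducing modulo $N$ gives $\rho=k$. Then $\alpha N=\beta$, which forces $\alpha=\beta=0$. So the perfect matchings of weight $k$ are precisely the perfect matchings of $F$ that select $k$ red edges. By Observation \ref{obs:model}, one exists if and only if $(G,k)$ is feasible. Moreover,
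\[
w(M_1)\le N/2-N<k<N^2\le w(M_2).
\]
Lemma \ref{lem:weights} now gives the desired instance $(K',k+D)$.
\end{proof}

\section{Faces of the matching polytope}\label{sec:face}

We use the theorem of Edmonds \cite{Edmonds} that the perfect matching polytope is described by $x\ge0$, the equations $x(\delta(v))=1$, and the inequalities $x(\delta(S))\ge1$ for odd vertex sets $S$. The contraction argument below is the one familiar from the usual proof of that theorem. Parallel edges are allowed in this section.

\begin{lemma}\label{lem:line}
Let $\Phi$ be a nonempty face of dimension at most $D$ of a perfect matching polytope, and let $U$ be the union of its matchings. Then the line graph of $U$ has treewidth at most $6D+2$.
\end{lemma}

\begin{proof}
We proceed by induction on the number of vertices, regarding $\Phi$ as a face of the perfect matching polytope of $U$. Let $x$ be in the relative interior of $\Phi$, so that $x_e>0$ for every edge of $U$. We distinguish two cases.

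Suppose first that $x(\delta(S))=1$ for some odd set $S$ with $3\le|S|\le|V(U)|-3$. Let $U'$ and $U''$ be obtained by contracting $S$ and its complement, respectively. The restrictions $x'$ and $x''$ of $x$ lie in the corresponding perfect matching polytopes. Let $\Phi'$ and $\Phi''$ be the minimal faces containing them.

Every vertex $M'$ of $\Phi'$ has positive coefficient in some convex decomposition of $x'$ into perfect matchings. Take also a decomposition of $x''$. In both, the matchings using a given $e\in\delta(S)$ have total coefficient $x_e$. We can therefore pair them up into a decomposition of $x$, whose matchings must belong to $\Phi$. Thus $M'$ is the restriction of a vertex of $\Phi$. It follows that $\dim\Phi'\le D$, and likewise $\dim\Phi''\le D$.

By induction, the line graphs of $U'$ and $U''$ satisfy the bound. The line graph of $U$ is a subgraph of the graph obtained by gluing them along the clique $\delta(S)$, and gluing along a clique does not increase treewidth.

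Suppose now that there is no such $S$. Then only the degree equations are tight at $x$, so every component $C$ of $U$ satisfies $|E(C)|-|V(C)|\le D$. Since every edge lies in a perfect matching, $C$ is a single edge or has minimum degree at least two. In the latter case, the number of its edges incident with a vertex of degree at least three is at most
\[
3\sum_{v\in V(C)}(\deg v-2)\le 6D.
\]
The remaining edges form paths and cycles, whose line graphs have treewidth at most two. This proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:face}]
Let $\Phi$ be a $d$-dimensional face of the matching polytope of $G$. Take two copies of $G$ and join the two copies of each vertex. The perfect matchings whose restrictions to both copies lie in $\Phi$ span a face of dimension at most $2d$. Their union $U$ contains every matching of $\Phi$, because we can use the same matching in both copies.

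By Lemma \ref{lem:line}, the line graph of $U$ has a tree decomposition with bags of size at most $12d+3$. Replace each edge in a bag with its two endpoints. The edges at a vertex form a clique of the line graph, so the bags containing that vertex form a subtree. We obtain a tree decomposition of $U$ of width at most $24d+5$.
\end{proof}

\section{One forbidden induced subgraph}\label{sec:dich}

The algorithm in Theorem \ref{thm:dich} rests on the next lemma. The use of Ramsey's theorem to find pairs of chords of an alternating cycle is due to El Maalouly and Steiner \cite{ES}. Their method, like the path-shortening property of \cite{EHW}, provides a modification of a prescribed one of two matchings. We only ask that one of the two can be modified.

\begin{lemma}\label{lem:move}
For every $s$ there is an integer $\ell$ with the following property. Given distinct perfect matchings $M,N$ of a $(P_4+sK_1)$-free graph, we can replace at most $\ell$ edges of one of them so that it remains perfect and $|M\cap N|$ increases.
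\end{lemma}

\begin{proof}
By Ramsey's theorem, there is an integer $t$ such that every coloring of the pairs of a $t$-element set with $2^{100}$ colors has a monochromatic subset of size $s+2$. Let $\ell=12t$, and take a cycle of $M\sd N$. If it has at most $\ell$ vertices, we switch $M$ along it. Otherwise, let $v_0,\dots,v_{\ell-1}$ be consecutive vertices of the cycle, with $v_0v_1\in M$.

Suppose that $v_iv_j$ is an edge with $j-i\ge3$ odd. The path $v_i,\dots,v_j$ begins and ends with edges of the same matching. We replace the edges of that matching on the path with the other edges of the path and $v_iv_j$, and we are done. Hence we may assume the following.
\begin{equation}\label{eq:parity}
\text{If $i-j$ is odd and $v_iv_j$ is an edge, then $|i-j|=1$.}
\end{equation}

For $0\le i<t$, define \emph{block} $i$ to consist of the vertices $x^i_a=v_{12i+a}$, where $a\in\{0,\dots,9\}$ is the \emph{position}. Choose $s+2$ blocks such that, for $i<j$ among them, adjacency of $x^i_a$ and $x^j_b$ depends only on $(a,b)$. From now on we consider only these blocks. By \eqref{eq:parity}, an edge between different blocks joins positions of equal parity. The vertices in a given position form a clique or an independent set, and we call the position \emph{full} in the first case. There are four cases.
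\begin{enumerate}
\item \emph{All positions are full.} Take two blocks $i,j$. In $M$, replace the edges $x_0x_1$ and $x_2x_3$ of both blocks with
\[
x^i_1x^i_2,\quad x^j_1x^j_2,\quad x^i_0x^j_0,\quad x^i_3x^j_3.
\]
The first two of these edges belong to $N$, so this is the required modification.

\item \emph{Some, but not all, positions are full.} Take consecutive positions $a,b$ of which only $b$ is full. Then $x^i_a,x^i_b,x^j_b,x^j_a$ is an induced path. Together with the vertices in position $a$ of the other $s$ blocks, it induces $P_4+sK_1$, a contradiction.

\item \emph{No position is full, but some edge joins different blocks.} Choose such an edge $x^i_bx^j_c$ with $b<c$ and $c-b$ minimum, allowing either order of $i$ and $j$. Then $c-b\ge2$. By minimality, no edge between different blocks joins positions $b+1$ and $c-1$. Thus $x^i_{b+1},x^i_b,x^j_c,x^j_{c-1}$ is an induced path. Together with the vertices in position $b+1$ of the other $s$ blocks, it again induces $P_4+sK_1$.

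\item \emph{No edge joins different blocks.} Then each block is $P_4$-free. A connected $P_4$-free graph on at least two vertices can be partitioned into nonempty sets $A,B$ with all edges between them present \cite{Seinsche}. Apply this to a block, where we may assume that $A$ contains three of the five even positions. By \eqref{eq:parity}, $B$ contains no odd position. Then $A$ contains all five odd positions, so $B$ contains no even position either, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
For part 1, note that an $H$-free graph is $(P_4+sK_1)$-free. Compute perfect matchings $M$ and $N$ with the fewest and the most red edges. Apply Lemma \ref{lem:move} until they coincide, finding each modification by enumeration. This takes at most $n/2$ steps.

Listing the successive values of $M$, followed by those of $N$ in reverse order, gives a sequence of perfect matchings. Their red counts go from the minimum to the maximum in steps of absolute value at most $\ell$. Hence one of these counts lies in $[k-\ell,k]$.

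For part 2, we use subdivisions. To give an edge an integer weight $w\ge0$, replace it with an odd path that has more than $\max\{2w,|V(H)|\}$ edges. Color $w$ of the first, third, fifth, \dots\ edges of the path red, and all the others blue. Let $\Gamma$ be a positive integer, to be chosen later.

If $H$ is a disjoint union of paths and has no induced pair of disjoint edges, then it is an induced subgraph of some $P_4+sK_1$. So one of the following cases applies.
\begin{enumerate}
\item \emph{$H$ contains a cycle.} In an arbitrary instance, give weight $\Gamma$ to red edges and weight 0 to blue edges, and use the target $\Gamma k$. The resulting graph has girth greater than $|V(H)|$.

\item \emph{$H$ contains an induced $K_{1,3}$.} By Theorem \ref{thm:main}, we may start from a 3-regular instance with $n$ vertices and $0\le k\le n/2$. Replace each vertex with a blue triangle. Give weight $\Gamma(n+1)$ to the original red edges and weight $\Gamma n$ to the original blue edges. The resulting graph has no induced $K_{1,3}$.

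Its perfect matchings correspond to the sets of original edges that have odd degree at every vertex. Such a set has at least $n/2$ edges, with equality exactly for perfect matchings. Hence the target $\Gamma(n^2/2+k)$ is attained if and only if the original instance is feasible.

\item \emph{$H$ has an induced pair of disjoint edges.} Start from a bipartite instance with sides of equal size, and subdivide it as in the first case. The graph is still bipartite with sides of equal size. Turn one side into a clique. The added edges lie in no perfect matching, and the graph has no induced pair of disjoint edges.
\end{enumerate}
In each case we obtain an equivalent $H$-free instance with at most $\Gamma n^c$ vertices, for a constant $c$. Its target and the red counts of all its perfect matchings are multiples of $\Gamma$. Choose $\Gamma$ polynomial in $n$ with $(\Gamma n^c)^{1-\varepsilon}<\Gamma$. On a feasible instance, the approximation algorithm must then return an exact solution. We decide the original instance by running it for its time bound and checking the output. Finally, if $H$ is not a disjoint union of paths, one of the first two cases applies.
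\end{proof}

\section{Open questions and possible extensions}\label{sec:final}

Aprile and Di Summa also ask whether their additive guarantee can be improved, and whether it extends to more colors. There is a simple limit to both. Consider a graph with color classes $E_1,\dots,E_h$ and requirements $k_1,\dots,k_{h-1}$. Suppose that some matching meets these requirements, and let $\mathrm{OPT}$ be the largest size of such a matching. Define the \emph{loss} of a matching $M$ as
\[
\max\{0,\mathrm{OPT}-|M|\}+\sum_{i=1}^{h-1}\bigl||M\cap E_i|-k_i\bigr|.
\]
For $h=3$, the algorithm of \cite{AD} has loss at most four.

\begin{prop}
For any fixed $h\ge2$, an algorithm with loss at most $h-2$ yields an algorithm for exact matching.
\end{prop}

\begin{proof}
Take $h-1$ disjoint copies of an instance $(G,k)$. Give color $i$ and requirement $k$ to the red edges of copy $i$, and color $h$ to all blue edges. If $(G,k)$ is feasible, the optimum is a perfect matching. The loss is then a sum of $h-1$ nonnegative integers, one for each copy. One of them is zero, so the output solves that copy exactly. As before, it suffices to run the algorithm for its time bound and check the output.
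\end{proof}

Two questions remain closest to our results. The first is the uniquely 3-edge-colorable case. Our reduction does not reach it, since an expansion doubles the number of 3-edge-colorings. The examples we know of are built from $K_4$ and the generalized Petersen graph $P(9,2)$ by gluing along 3-edge cuts, and so have bounded treewidth. If every uniquely 3-edge-colorable 3-regular graph has bounded treewidth, this case is easy.

The second is whether the error in the first part of Theorem \ref{thm:dich} can be removed. We do not know this even for $P_4$-free graphs.

\end{document}
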